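\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\wtl}{\operatorname{wt}_\ell}
\newcommand{\chl}{\operatorname{ch}_\ell}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bvpi}{\boldsymbol{\varpi}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\boj}{\mathbf{j}}
\newcommand{\bj}{\mathbf{J}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}_q}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[A short proof of the Chari--Moura formulae]{A short proof of the
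Chari--Moura formulae for fundamental $q$--characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Chari and Moura for the fundamental
$q$--characters in types $B_n$, $C_n$ and $D_n$, including the braid group
invariance and the multiplicities. The three types are handled together by
writing the character as a sum over pairs of paths.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the $q$--character, in the sense of \cite{FR}, of a
fundamental representation $V$ of a quantum loop algebra of type $B_n$, $C_n$
or $D_n$. Chari and Moura showed in \cite{CM1} that the braid group recovers
this character from its terms of dominant weight. In \cite{CM2} they listed
those terms by means of partitions. Their proof is an induction carried out
for each type. It uses explicit computations with long braid words and the
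decomposition of $V$ under the quantum group of finite type. In type $D_n$ it
also needs a detailed study of the partitions which give the same
$\ell$--weight.

Several other descriptions of these characters are known. Tableau formulae
appear in \cite{KS}, \cite{KOSY}, \cite{Na}, and multiplicity one in types
$B_n$ and $C_n$ was proved in \cite{He1}. Closest to the present work are the
path formulae. Mukhin and Young \cite{MY} obtained one in type $B_n$, where a
path is glued from two spin paths. Jang \cite{Ja} gave an analogue in type
$C_n$. Tong, Duan and Luo \cite{TDL} gave one in type $D_n$, where a path
carries either a monomial or a binomial. Our paths are a reformulation of
theirs. We identify the character by the standard method of Frenkel and Mukhin
\cite{FM} (see \cite{Ze} for a recent application): one checks a rank one
condition at each node, and shows that there is only one $\ell$--dominant term.

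Three observations make the proof short. First, we keep the two halves of a
path apart, so that its monomial is a product of two factors. The rank one
condition is membership in a ring, and so it is inherited from a single path.
What remains is one cancellation in type $C_n$ and a few lines at the last
node. Second, the braid group invariance follows formally from the same rank
one condition, because the weights of $V$ take values at most $2$ on the simple
coroots (Lemma \ref{formal}). Third, a pair of dominant weight is described by
the gap between its two paths. The partition of Chari and Moura lists the steps
at which the gap rises, and their multiplicity $2^{M_\boj}$ counts the ways of
changing the sign of the gap between consecutive zeros.

From representation theory we use only the two general facts in Theorem
\ref{FM}, which hold for every simple Lie algebra. No result of \cite{CM1},
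\cite{CM2} or of the papers on paths is assumed, and we need no formula for
the dimensions of $V$ or of its weight spaces.

\section{Preliminaries}

\subl{roots} Let $\mathfrak g$ be of type $B_n$, $C_n$ ($n\ge2$) or $D_n$
($n\ge4$), with nodes $I=\{1,\dots,n\}$ in Bourbaki's numbering, Cartan matrix
$(a_{jk})$ and minimal symmetrizing integers $d_j$. We write $\alpha_j$,
$\check\alpha_j$, $\omega_j$, $s_j$ for the simple roots, simple coroots,
fundamental weights and simple reflections, and put $\omega_0=0$. In the usual
orthogonal coordinates $\mu=(\mu_1,\dots,\mu_n)$ we have
$\mu(\check\alpha_j)=\mu_j-\mu_{j+1}$ for $j<n$, while
$$\mu(\check\alpha_n)=2\mu_n\ \ (B_n),\qquad \mu_n\ \ (C_n),\qquad
\mu_{n-1}+\mu_n\ \ (D_n).$$
Let $P^+$ be the set of dominant weights and $W$ the Weyl group. For
$\lambda\in P^+$, let $W_\lambda$ consist of the shortest elements of the left
cosets of the stabilizer of $\lambda$. Thus $w\mapsto w\lambda$ is a bijection
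$W_\lambda\to W\lambda$.

\subl{braid} Fix $q\in\bc^\times$, not a root of unity, and put $q_j=q^{d_j}$.
Let $\cP$ be the free multiplicative abelian group on the symbols
$\bomega_{j,c}$, $j\in I$, $c\in\bc^\times$. We call its elements monomials.
The \emph{$j$--part} of a monomial is the product of its factors
$\bomega_{j,c}^{\pm1}$, and a monomial is \emph{$\ell$--dominant} if it has no
negative exponent. The weight homomorphism is given by
$\wt(\bomega_{j,c})=\omega_j$. For $G\in\bz[\cP]$ we denote by $G_\mu$ the sum
of the terms of $G$ of weight $\mu$.

The braid group acts on $\cP$, and so on $\bz[\cP]$, by automorphisms
\cite{BP}, \cite{Ch}. The generator $T_j$ fixes $\bomega_{k,c}$ for $k\ne j$,
and
$$T_j\bomega_{j,c}=\bomega_{j,cq_j^2}^{-1}
\prod_{k:\,a_{kj}=-1}\bomega_{k,cq_j}
\prod_{k:\,a_{kj}=-2}\bomega_{k,cq}\,\bomega_{k,cq^3}.$$
We have $\wt(T_j\bvpi)=s_j\wt(\bvpi)$. For $w\in W$, the product of the $T_j$
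along a reduced word for $w$ is written $T_w$.

For $d_1x\in\bz$ put $Y_{j,x}=\bomega_{j,q^{d_1x}}$ and $Y_{0,x}=1$. Here
$d_1=2$ in type $B_n$ and $d_1=1$ otherwise. Then
$T_jY_{j,x}=Y_{j-1,x+1}Y_{j,x+2}^{-1}Y_{j+1,x+1}$, with the following
exceptions:
\begin{align*}
B_n:\quad &T_{n-1}Y_{n-1,x}=Y_{n-2,x+1}Y_{n-1,x+2}^{-1}Y_{n,x+1/2}Y_{n,x+3/2},\\
&T_nY_{n,x}=Y_{n-1,x+1/2}Y_{n,x+1}^{-1};\\
C_n:\quad &T_nY_{n,x}=Y_{n-1,x+1}Y_{n-1,x+3}Y_{n,x+4}^{-1};\\
D_n:\quad &T_{n-2}Y_{n-2,x}=Y_{n-3,x+1}Y_{n-2,x+2}^{-1}Y_{n-1,x+1}Y_{n,x+1},\\
&T_jY_{j,x}=Y_{n-2,x+1}Y_{j,x+2}^{-1}\qquad(j=n-1,n).
\end{align*}

\subl{FM} Let $V=V(\bomega_{i,1})$ be the irreducible representation of the
quantum loop algebra of $\mathfrak g$ with $\ell$--highest weight
$\bomega_{i,1}=Y_{i,0}$. The generalized eigenspaces $V_{\bvpi}$ of the
imaginary root vectors are indexed by monomials, and
$V_{\bvpi}\subset V_{\wt(\bvpi)}$. The $q$--character of $V$ is
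$\chl(V)=\sum_{\bvpi}\dim(V_{\bvpi})\,\bvpi$, and $\wtl(V_\mu)$ denotes the set
of monomials occurring in $\chl(V)_\mu$.

For $j\in I$, let $\cK_j$ be the subring of $\bz[\cP]$ generated by the
monomials with trivial $j$--part and by the elements
$\bomega_{j,c}+T_j\bomega_{j,c}$, $c\in\bc^\times$.

\begin{thm}[{\cite[Theorem 5.1, Proposition 5.2, Corollary 4.5]{FM}}]\hfill
\begin{enumerate}
\item[(i)] $\chl(V)\in\cK_j$ for all $j\in I$.
\item[(ii)] The only $\ell$--dominant monomial in $\chl(V)$ is
$\bomega_{i,1}$, and its coefficient is $1$.
\end{enumerate}
\end{thm}

In \cite{FM} the element $\bomega_{j,c}+T_j\bomega_{j,c}$ is written
$Y_{j,c}(1+A_{j,cq_j}^{-1})$, and $|q|<1$ is assumed. For any $q$ which is not
a root of unity, see \cite[Section 2.3 and Theorem 4.1]{He2}.

\subl{formal} Part (i) of the next lemma is the uniqueness argument of
\cite{FM}. Part (ii) takes the place of the invariance theorem of \cite{CM1}.

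\begin{lem} Let $G\in\bigcap_{j\in I}\cK_j$.
\begin{enumerate}
\item[(i)] If $G\ne0$, then $G$ contains an $\ell$--dominant monomial.
\item[(ii)] Suppose that $\mu(\check\alpha_j)\le2$ for all $j$ whenever
$G_\mu\ne0$. Then $G_{w\lambda}=T_wG_\lambda$ for all $\lambda\in P^+$ and
$w\in W_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof} Fix $j$. For $\bvpi=\bvpi'\bomega_{j,c_1}\cdots\bomega_{j,c_d}$,
where $\bvpi'$ has trivial $j$--part, put
$$E(\bvpi)=\bvpi'\prod_{p=1}^d(\bomega_{j,c_p}+T_j\bomega_{j,c_p}).$$
Here $d=\wt(\bvpi)(\check\alpha_j)$, and $E(\bvpi)$ is $\bvpi$ plus monomials
of weights $\wt(\bvpi)-t\alpha_j$ with $t>0$. These elements span $\cK_j$, so
we can write $G=\sum n_{\bvpi}E(\bvpi)$. Then
\begin{equation}\label{top}
n_{\bvpi}\ne0\ \Longrightarrow\ G_{\wt(\bvpi)+t\alpha_j}\ne0
\ \text{ for some }t\ge0.
\end{equation}
Indeed, among the summands whose leading monomial has a weight of this form,
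take one with $t$ maximal. Its leading monomial occurs in no other summand.

(i) A monomial of $G$ of maximal weight occurs in some $E(\bvpi)$ with
$n_{\bvpi}\ne0$, and by \eqref{top} it equals $\bvpi$. So its $j$--part has no
negative exponent, and this holds for every $j$.

(ii) By \eqref{top}, every summand has $d\le2$. Hence any term of $E(\bvpi)$
other than $\bvpi$ and $T_j\bvpi$ has a weight vanishing on $\check\alpha_j$.
It follows that $G_{s_j\mu}=T_jG_\mu$ whenever $\mu(\check\alpha_j)>0$. Now let
$w=s_jw'\in W_\lambda$ with $w'$ shorter than $w$. Then $w'\in W_\lambda$ and
$(w'\lambda)(\check\alpha_j)\ge0$. The inequality is strict, since
$w\lambda\ne w'\lambda$ by the minimality of $w$. Induction on the length of
$w$ finishes the proof.
\end{proof}

\section{The Closed Formulae}

\subl{data} We fix $i$ in the range considered in \cite{CM2}, which leaves out
only the minuscule representations, and define $h$ as follows:
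$$\begin{array}{lll}
B_n:&1\le i<n,&h=2n-1,\\
C_n:&1<i\le n,&h=2n+2,\\
D_n:&1<i\le n-2,\quad&h=2n-2.
\end{array}$$
Let $I_i$ be the set of integers $0\le r\le i$, with the extra condition
$r\equiv i\pmod2$ in types $C_n$ and $D_n$. For $r\in I_i$ put
$M=\lfloor(i-r)/2\rfloor$. Let $\bj_{k,r}$ be the set of sequences
$\boj=(j_1,\dots,j_k)$ with $r<j_1<\dots<j_k\le n$ such that, for all $s$,
$$j_s\le n-i+r+2s-1\ \text{ in type }C_n,\qquad j_s<n\ \text{ in type }D_n.$$
Put $\bj_r=\bj_{M,r}$ in type $C_n$ and $\bj_r=\bigcup_{k=0}^M\bj_{k,r}$
otherwise. We identify $\boj$ with the set of its entries.

\subl{pi} Put $\bpi_r(j,s)=Y_{j,i+j-2r-2s}^{-1}\,Y_{j,h-i-j+2s}$, and for
$\boj\in\bj_{k,r}$ put
\begin{equation}\label{prod}
\bpi_r(\boj)=Y_{r,i-r}\prod_{s=1}^k\bpi_r(j_s-1,s-1)\,\bpi_r(j_s,s)^{-1},
\end{equation}
with two modifications of the $n$--part. In type $B_n$, if $n\in\boj$, the
factor $\bpi_r(n,k)^{-1}$ is replaced by $\bpi_r(n,k-\frac14)^{-1}$. In type
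$D_n$, if $n-1\in\boj$, there is an extra factor $\bpi_r(n,k+\frac12)^{-1}$.
Finally, define
\begin{align*}
B_n:\quad&\bpi_r(\boj,*)=\bpi_r(n,k+\tfrac14)\ \text{ if }n\notin\boj,
&&\bpi_r(\boj,*)=1\ \text{ if }n\in\boj;\\
D_n:\quad&\bpi_r(\boj,+)=\bpi_r(n,k+\tfrac12),
&&\bpi_r(\boj,-)=\bpi_r(n-1,k).
\end{align*}
In type $D_n$ we have $\bpi_r(\boj,\pm)=1$ when $k=M$.

\begin{rem} These are the definitions of \cite{CM2}, with two misprints of the
arXiv version corrected. There the first factor of \eqref{prod} is printed as
$Y_{r,r-i}$, although no negative power of $q$ occurs as a spectral parameter
in $\chl(V)$ (see \cite[Section 2.3]{He2}). Also, $\bpi_r(\boj,*)$ is there set
equal to $1$ when $k=M$, where one should read $k=(i-r)/2$. In that case
$\bpi_r(n,k+\frac14)=1$ anyway. With the printed condition, $i=1$ and $r=0$
would give the monomial $1$, contrary to Theorem \ref{FM}(ii).
\end{rem}

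\subl{main} The following is the main theorem of \cite{CM2}, together with the
multiplicity formula from Section 5 of that paper.

\begin{thm} Let $V=V(\bomega_{i,1})$.
\begin{enumerate}
\item[(i)] In type $C_n$, the map $\boj\mapsto\bpi_r(\boj)$ is a bijection
$\bj_r\to\wtl(V_{\omega_r})$ for each $r\in I_i$, and
$$\chl(V)=\sum_{r\in I_i}\sum_{w\in W_{\omega_r}}\sum_{\boj\in\bj_r}
T_w\bigl(\bpi_r(\boj)\bigr).$$
\item[(ii)] In type $B_n$, the map $\boj\mapsto\bpi_r(\boj)\bpi_r(\boj,*)$ is a
bijection $\bj_r\to\wtl(V_{\omega_r})$ for each $r\in I_i$, and
$$\chl(V)=\sum_{r\in I_i}\sum_{w\in W_{\omega_r}}\sum_{\boj\in\bj_r}
T_w\bigl(\bpi_r(\boj)\bpi_r(\boj,*)\bigr).$$
\item[(iii)] In type $D_n$,
$$\chl(V)=\sum_{r\in I_i}\sum_{w\in W_{\omega_r}}T_w\Bigl(
\sum_{\boj\in\bj_{M,r}}\bpi_r(\boj)+
\sum_{\boj\in\bj_r\setminus\bj_{M,r}}\bpi_r(\boj)
\bigl(\bpi_r(\boj,+)+\bpi_r(\boj,-)\bigr)\Bigr),$$
and $\wtl(V_{\omega_r})$ consists of the monomials inside the large
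parentheses. For $\boj\in\bj_r$ we have
$\dim V_{\bpi_r(\boj)\bpi_r(\boj,\pm)}=2^{M_\boj}$, where $M_\boj$ is the
number of $s$ with $j_s\in\{n-i+r+2s-2,\ n-i+r+2s-1\}$.
\end{enumerate}
\end{thm}

We compute $\chl(V)$ in the next section and read off the theorem in the last
two.

\section{Pairs of Paths}

\subl{one} A \emph{path} is a sequence of integers $a=(a_0,\dots,a_n)$ such
that $\epsilon_j=\epsilon_j(a)=a_{j-1}-a_j$ is $\pm1$ for all $j\in I$. It
\emph{falls} at step $j$ if $\epsilon_j=1$ and \emph{rises} otherwise. Put
$$m(a)=m_n(a)\prod_{j=1}^{n-1}Y_{j,a_j}^{(\epsilon_j-\epsilon_{j+1})/2},
\qquad
m_n(a)=\begin{cases}
Y_{n,(a_{n-1}+a_n)/2}^{\epsilon_n}&(B_n),\\[3pt]
Y_{n,a_n}^{(1+\epsilon_n)/2}&(C_n),\\[3pt]
Y_{n,a_{n-1}}^{(\epsilon_{n-1}+\epsilon_n)/2}&(D_n).
\end{cases}$$

\begin{lem} Let $1\le j<n$, or let $j=n$ in type $B_n$. The sum of $m(a)$ over
the paths with prescribed $a_k$, $k\ne j$, lies in $\cK_j$.
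\end{lem}

\begin{proof} Let $j<n$. If $a_{j-1}\ne a_{j+1}$, there is only one path, and
its monomial has trivial $j$--part. If $a_{j-1}=a_{j+1}=x+1$, there are two
paths $a,a'$, with $a_j=x$ and $a'_j=x+2$. Passing from $a$ to $a'$ lowers
$\epsilon_j$ by $2$ and raises $\epsilon_{j+1}$ by $2$. This replaces the
$j$--part $Y_{j,x}$ by $Y_{j,x+2}^{-1}$ and contributes a factor $Y_{k,x+1}$
for each neighbour $k$ of $j$ in the Dynkin diagram. The one exception is
$(j,k)=(n-1,n)$ in type $B_n$, where the factor is $Y_{n,x+1/2}Y_{n,x+3/2}$.
Thus $m(a')=T_jm(a)$, and $m(a)+m(a')\in\cK_j$.

For $j=n$ in type $B_n$, write $a_{n-1}=x+\frac12$. Changing the last step from
a fall to a rise replaces $Y_{n,x}$ by
$Y_{n-1,x+1/2}Y_{n,x+1}^{-1}=T_nY_{n,x}$, and we conclude in the same way.
\end{proof}

\subl{pairs} A \emph{pair} consists of two paths $a,b$ with $a_0=i$ and
$b_0=h-i$. Its monomial is
$$m(a,b)=m(a)m(b)\ \ (B_n,\,D_n),\qquad
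m(a,b)=m(a)m(b)Y_{n,b_n}^{-1}\ \ (C_n),$$
and its \emph{gap} is the sequence $g_j=(b_j-a_j)/2$. The gap takes values in
$\frac12+\bz$ in type $B_n$ and in $\bz$ otherwise. By Section \ref{roots}, the
weight $\mu$ of $m(a,b)$ has coordinates
$\mu_j=(\epsilon_j(a)+\epsilon_j(b))/2\in\{0,\pm1\}$. In particular,
\begin{equation}\label{step}
|\mu_j|+|g_j-g_{j-1}|=1.
\end{equation}
Call the pair \emph{admissible} if
$$\begin{array}{ll}
B_n:&g_n<0,\\
C_n:&g_n=1\text{ and }g_j>0\text{ for all }j,\\
D_n:&g_n\text{ is negative and odd}.
\end{array}$$
Let $F$ be the sum of $m(a,b)$ over the admissible pairs.

\begin{prop} We have $\chl(V)=F$.\end{prop}

This is a common form of the path formulae of \cite{MY}, \cite{Ja},
\cite{TDL}. We prove it in the next three subsections.

\subl{rankone}
\begin{lem} We have $F\in\cK_j$ for all $j\in I$.\end{lem}

\begin{proof} A \emph{$j$--block} is the set of all pairs with prescribed
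$a_k,b_k$ for $k\ne j$. For $j$ as in Lemma \ref{one}, the sum of $m(a,b)$ over
a $j$--block is a product of two sums from that lemma, times the fixed factor
$Y_{n,b_n}^{-1}$ in type $C_n$. Hence it lies in $\cK_j$. For such $j$ it
therefore suffices to show that the admissible pairs form a union of
$j$--blocks, up to pairs whose monomials have trivial $j$--part.

Let $j<n$. In types $B_n$ and $D_n$ there is nothing to check, since
admissibility depends only on $g_n$. In type $C_n$, take the blocks which
contain an admissible pair. An inadmissible pair in such a block has
$(g_{j-1},g_j,g_{j+1})=(1,0,1)$. Then $a_j=b_j$ and $\mu_j=\mu_{j+1}=0$, so its
$j$--part is trivial. It remains to treat $j=n$.

\emph{Type $B_n$.} The pairs with $g_{n-1}<0$ form a union of $n$--blocks. This
set differs from the set of admissible pairs only by pairs with
$g_n=-g_{n-1}$. For these the two last steps are opposite and have the same
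midpoint, so $m_n(a)m_n(b)=1$.

\emph{Type $C_n$.} Group the admissible pairs according to their first $n-1$
steps, noting that $g_{n-1}\in\{1,2\}$. If $g_{n-1}=2$, then $a$ must rise and
$b$ must fall at step $n$, and the $n$--part is trivial. If $g_{n-1}=1$, write
$a_{n-1}=x+1$ and $b_{n-1}=x+3$. Either both paths fall or both rise. The first
choice gives the $n$--part $Y_{n,x}$, and the second replaces it by
$Y_{n-1,x+1}Y_{n-1,x+3}Y_{n,x+4}^{-1}=T_nY_{n,x}$. So the sum over each group
lies in $\cK_n$.

\emph{Type $D_n$.} Let $\sigma$ be the automorphism which exchanges
$\bomega_{n-1,c}$ and $\bomega_{n,c}$ for all $c$. Since
$\sigma\cK_{n-1}=\cK_n$, it suffices to show that $\sigma F=F$. Reversing the
last step of both paths applies $\sigma$ to the monomial and replaces $g_n$ by
$2g_{n-1}-g_n$. This number has the parity of $g_n$ and is at most $g_{n-1}+1$.
Hence the reversal permutes the admissible pairs with $g_{n-1}<0$. The other
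admissible pairs have $g_{n-1}=0$ and $g_n=-1$. For them $a_{n-1}=b_{n-1}$ and
$\mu_n=0$, so their monomials are fixed by $\sigma$.
\end{proof}

\subl{dominant} We now describe the terms of $F$ of dominant weight. An
admissible pair satisfies
$$g_0=h/2-i>0,\qquad g_n\le h/2-n\le g_0.$$
So its gap moves at least $n-i$ times, and by \eqref{step} its weight has at
most $i$ non--zero coordinates. If the weight is dominant, it is therefore
$\omega_r=(1^r,0^{n-r})$ for some $0\le r\le i$.

Fix such an $r$. A pair has weight $\omega_r$ exactly when both paths fall at
the first $r$ steps and move in opposite directions afterwards. These pairs
correspond to the subsets $S\subset\{r+1,\dots,n\}$, where $S$ is the set of
steps at which the gap rises, that is, $a$ falls and $b$ rises. We write
$m_r(S)$ for the monomial and call $S$ admissible if the pair is. For
$r\le j\le n$ and $s(j)=|S\cap\{1,\dots,j\}|$ we have
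\begin{equation}\label{coord}
\begin{gathered}
a_j=i+j-2r-2s(j),\qquad b_j=h-i-j+2s(j),\\
g_j=h/2-j-(i-r)+2s(j).
\end{gathered}
\end{equation}
Thus $\bpi_r(j,s(j))=Y_{j,a_j}^{-1}Y_{j,b_j}$. Let $\chi$ be the indicator
function of $S$, so that $\epsilon_j(a)=-\epsilon_j(b)=2\chi(j)-1$ for $j>r$.
For $1\le j<n$, the $j$--part of $m_r(S)$ is
\begin{equation}\label{jpart}
1\ \ (j<r),\qquad Y_{r,i-r}\,\bpi_r(r,0)^{\chi(r+1)}\ \ (j=r),\qquad
\bpi_r(j,s(j))^{\chi(j+1)-\chi(j)}\ \ (j>r).
\end{equation}
\emph{These are exactly the $j$--parts, $j<n$, of the product \eqref{prod}
formed from the elements of $S$.} For admissible $S$, the $n$--part of $m_r(S)$
is
\begin{equation}\label{npart}
\begin{array}{ll}
B_n:&\bpi_r(n,|S|+\frac14)\text{ if }n\notin S,\qquad
\bpi_r(n,|S|-\frac14)^{-1}\text{ if }n\in S,\\[3pt]
C_n:&1\text{ if }r<n,\qquad Y_{n,0}\text{ if }r=i=n,\\[3pt]
D_n:&\bpi_r(n,s(n-1)+\frac12)^{1-\chi(n-1)-\chi(n)}.
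\end{array}
\end{equation}
This follows by substituting \eqref{coord} in the definitions. In type $C_n$ we
use that $g_{n-1}=2$ when $r<n$.

Say that the gap \emph{turns} at $j$ if $r<j<n$, $g_{j-1}=g_{j+1}$ and
$g_j\ne0$. A change of direction at a zero does not count as a turn. Since $q$
is not a root of unity, \eqref{jpart} gives the following for $r<j<n$:
\begin{equation}\label{turn}
\begin{gathered}
\text{the $j$--part of $m_r(S)$ is non--trivial if and only if $g$ turns at $j$,}\\
\text{and in that case it determines $|g_j|$.}
\end{gathered}
\end{equation}

\subl{char} \emph{Proof of Proposition \ref{pairs}.} An $\ell$--dominant term
of $F$ has dominant weight, so it is $m_r(S)$ for some $r$ and some admissible
$S$. Its $j$--parts for $j>r$ have total degree zero, and hence are trivial. By
\eqref{turn} the gap has no turns, so once it moves away from zero it continues
to do so. Now $g_r>0>g_n$ in types $B_n$ and $D_n$, while in type $C_n$ the gap
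is positive and $g_n\le g_r$. In each case it must fall at every step after
$r$, so $S=\emptyset$. This forces $r=i$. In type $C_n$ the reason is that
$g_n=1-(i-r)$. In the other types the $n$--part \eqref{npart} has the form
$Y_{n,x}Y_{n,x+2(i-r)}^{-1}$.

Conversely, for $r=i$ the empty set is admissible and $m_i(\emptyset)=Y_{i,0}$.
By Theorem \ref{FM} and Lemma \ref{rankone}, the difference $\chl(V)-F$ lies in
every $\cK_j$ and contains no $\ell$--dominant monomial. It is zero by Lemma
\ref{formal}(i).\hfill\qedsymbol

\medskip
The weights of $F$ have coordinates in $\{0,\pm1\}$, so Lemma \ref{formal}(ii)
applies and gives the following.

\begin{cor} We have
$$\chl(V)=\sum_{r=0}^i\ \sum_{w\in W_{\omega_r}}
T_w\bigl(\chl(V)_{\omega_r}\bigr),\qquad
\chl(V)_{\omega_r}=\sum_{S\ \mathrm{admissible}}m_r(S).$$
\end{cor}

\subl{equal} It remains to see when two admissible sets have the same monomial.
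An \emph{excursion} of the gap is an interval between two consecutive zeros.

\begin{lem} Let $S,S'$ be admissible, with gaps $g,g'$. If $m_r(S)=m_r(S')$,
then $g'$ is obtained from $g$ by changing its sign on some excursions. In
types $B_n$ and $C_n$ we therefore have $S=S'$.
\end{lem}

\begin{proof} We may assume $r<n$. By \eqref{turn}, the two gaps turn at the
same places and have the same absolute values there. Suppose that $g$ rises at
step $r+1$. Since $g_n\le g_r$, it has a first turn $p$, and $g_p=g_r+p-r$. As
$g'_r=g_r>0$, the equality $|g'_p|=g_r+p-r$ forces $g'$ to rise at step $r+1$
as well. By symmetry, $g'_{r+1}=g_{r+1}$ in all cases.

Now suppose that $(g'_{j-1},g'_j)=\pm(g_{j-1},g_j)$ with $r<j<n$. If $g_j\ne0$,
then both gaps turn at $j$ or neither does, so
$(g'_j,g'_{j+1})=\pm(g_j,g_{j+1})$ with the same sign. If $g_j=0$, this holds
with one of the two signs. Thus $g'_j=\pm g_j$ for all $j$, and the sign can
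change only at a zero. The sign is $+$ at both ends, since $g'_r=g_r$ and
$g_ng'_n>0$. Finally, in types $B_n$ and $C_n$ an admissible gap has no zeros.
\end{proof}

\section{The Cases of $C_n$ and $B_n$}

\subl{C} Let $\mathfrak g$ be of type $C_n$ and $S=\{j_1<\dots<j_k\}$. By
\eqref{coord}, the condition $g_n=1$ says that $2k=i-r$. The minimum of the gap
is attained at $n$ or just before a rise, and $g_{j_s-1}=n-i+r+2s-j_s$. Hence
$S$ is admissible if and only if $r\in I_i$ and $S\in\bj_r$. In that case
$n\notin S$, and $m_r(S)=\bpi_r(S)$ by \eqref{jpart} and \eqref{npart}. Theorem
\ref{main}(i) follows from Corollary \ref{char} and Lemma \ref{equal}.

\subl{B} Let $\mathfrak g$ be of type $B_n$. Here $g_n=2|S|-(i-r)-\frac12$, so
$S$ is admissible if and only if $|S|\le M$, that is, $S\in\bj_r$. By
\eqref{jpart} and \eqref{npart} we have $m_r(S)=\bpi_r(S)\bpi_r(S,*)$. Theorem
\ref{main}(ii) follows from Corollary \ref{char} and Lemma \ref{equal}.

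\section{The Case of $D_n$}

\subl{D} Here $g_n=2|S|-(i-r)-1$, so $S$ is admissible if and only if
$r\in I_i$ and $|S|\le M$. The admissible sets are thus the sets
$\boj\in\bj_r$ and the sets $\boj\cup\{n\}$ with
$\boj\in\bj_r\setminus\bj_{M,r}$. By \eqref{jpart} and \eqref{npart},
$$m_r(\boj)=\bpi_r(\boj)\bpi_r(\boj,+),\qquad
m_r(\boj\cup\{n\})=\bpi_r(\boj)\bpi_r(\boj,-).$$
Since $\bpi_r(\boj,+)=1$ for $\boj\in\bj_{M,r}$, Corollary \ref{char} gives the
formula for $\chl(V)$ and the description of $\wtl(V_{\omega_r})$ in Theorem
\ref{main}(iii).

\subl{mult} We finish with the multiplicities. Let $S$ be admissible and put
$\boj=S\setminus\{n\}$. Changing the sign of the gap on an excursion exchanges
$a$ and $b$ there, and gives another admissible pair of weight $\omega_r$. The
monomial is unchanged. Indeed, for $r<j<n$ the $j$--part is trivial if $g_j=0$,
and otherwise the triples $(a_{j-1},a_j,a_{j+1})$ and $(b_{j-1},b_j,b_{j+1})$
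are either kept or exchanged. The same reasoning at $j=n-1$ applies to the
$n$--part. Together with Lemma \ref{equal}, this shows that
$\dim V_{m_r(S)}=2^e$, where $e$ is the number of excursions.

A positive excursion begins with a rise from $0$ to $1$, and a negative one
ends with a rise from $-1$ to $0$. Since $g_r>0>g_n$, every rise of either kind
belongs to an excursion, and none occurs at step $n$. Hence $e$ is the number
of $j_s\in\boj$ with $g_{j_s}\in\{0,1\}$. By \eqref{coord} we have
$g_{j_s}=n-i+r+2s-1-j_s$, so $e=M_\boj$. This completes the proof of Theorem
\ref{main}.\hfill\qedsymbol

\end{document}
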